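\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}

\title{A Short Proof of the Toponogov Comparison Theorem for Open Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kondo and Tanaka proved a Toponogov comparison theorem for open triangles
in a complete Riemannian manifold with convex boundary. We give a short
proof, which finds the comparison triangle in one step by a shooting
argument for a scalar differential equation. All their inequalities are
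obtained under the original hypotheses. Their equality clause is false as
stated, as a flat M\"obius band shows. We prove that it holds for a
suitable choice of the side opposite to the boundary, and hence as stated
whenever that side is unique.
\end{abstract}

\section{Introduction}\label{sec:int}

Toponogov's theorem \cite{T} turns a lower bound on sectional curvature
into a statement about geodesic triangles of any size. Itokawa,
Machigashira and Shiohama \cite{IMS} extended it to bounds on the radial
curvature from a base point, with a von Mangoldt surface as the model.
Kondo and Tanaka \cite{KT1} allowed any surface of revolution having a
sector without a pair of cut points. In \cite{KT2} they replaced the base
point by a convex boundary, and in \cite{KT3} they derived splitting
theorems from the result. This article gives a short and self-contained
proof of the comparison theorem of \cite{KT2}.

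\bigskip

We recall the setting, in the notation of \cite{KT2}. Let
$m:\R\to(0,\infty)$ be smooth, with $m(0)=1$ and $m'(0)=0$. The
\emph{model surface} is the half-plane $\wt X=[0,\infty)\times\R$ with the
metric
\begin{equation}\label{metric}
d\tilde x^2+m(\tilde x)^2\,d\tilde y^2 .
\end{equation}
Its boundary is a geodesic, the \emph{height} $\tilde x$ is the distance
from the boundary, and the curvature at height $t$ is
$G(t):=-m''(t)/m(t)$. A \emph{sector} is a set
$\wt X(\theta):=\{0<\tilde y<\theta\}\subset\wt X$. If a geodesic of
$\wt X$ issuing from $\tilde p$ is minimal up to $\tilde q$ and ceases to
be minimal as it passes $\tilde q$, then $\tilde p,\tilde q$ form a
\emph{pair of cut points}.

Let $X$ be a complete connected Riemannian manifold with smooth boundary,
and let $N$ be the inward unit normal. The boundary is \emph{convex} if
its shape operator $A(v)=-\nabla_vN$ is positive semi-definite. A
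\emph{$\partial X$-segment} is a geodesic $\mu:[0,l]\to X$ with
$d(\partial X,\mu(t))=t$ for all $t$. The \emph{radial curvature of $X$ is
bounded from below by that of $\wt X$} if, along each such $\mu$, every
plane containing $\mu'(t)$ has sectional curvature at least $G(t)$.

An \emph{open triangle} $(\partial X,p,q\,;\gamma,\mu_1,\mu_2)$ consists of
distinct points $p,q\in X\setminus\partial X$, a minimal geodesic
$\gamma:[0,b]\to X$ from $p$ to $q$, called the \emph{opposite side}, and
$\partial X$-segments $\mu_1:[0,a]\to X$ and $\mu_2:[0,c]\to X$ ending at
$p$ and $q$. Its \emph{side lengths} are $(a,b,c)$, and its angles are
\[
\angle\,p:=\angle(\gamma'(0),-\mu_1'(a)),\qquad
\angle\,q:=\angle(\gamma'(b),\mu_2'(c)).
\]

\begin{theorem}[Toponogov's comparison theorem for open triangles]\label{main}
Let $X$ be a complete connected Riemannian manifold with smooth convex
boundary, and with radial curvature bounded from below by that of $\wt X$.
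Suppose that $\wt X(\theta_0)$ contains no pair of cut points. Let
$(\partial X,p,q\,;\gamma,\mu_1,\mu_2)$ be an open triangle with
$d(\mu_1(0),\mu_2(0))<\theta_0$.
\begin{enumerate}
\item[{\rm (1)}]
The sector $\wt X(\theta_0)$ contains an open triangle
$(\partial\wt X,\tilde p,\tilde q\,;\tilde\gamma,\tilde\mu_1,\tilde\mu_2)$
with the same side lengths such that
\[
\angle\,p\ge\angle\,\tilde p,\qquad \angle\,q\ge\angle\,\tilde q,\qquad
d(\mu_1(0),\mu_2(0))\ge d(\tilde\mu_1(0),\tilde\mu_2(0)).
\]
\item[{\rm (2)}]
If the last inequality is an equality, then there is a minimal geodesic
$\gamma^*$ from $p$ to $q$ such that the angles of
$(\partial X,p,q\,;\gamma^*,\mu_1,\mu_2)$ are $\angle\,\tilde p$ and
$\angle\,\tilde q$. If, in addition, $\gamma$ is the only minimal geodesic
from $p$ to $q$, then $\angle\,p=\angle\,\tilde p$ and
$\angle\,q=\angle\,\tilde q$.
\end{enumerate}
\end{theorem}

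Part (1) is exactly as in \cite[Theorem 8.4]{KT2}. Part (2) is asserted
there for the given $\gamma$, with no uniqueness assumption. We do not
prove that assertion, because it is false.

\begin{example}\label{moebius}
Let $X$ be the quotient of the Euclidean strip $[0,6]\times\R$ by the
glide reflection $(x,y)\mapsto(6-x,y+8)$. This is a flat M\"obius band
with geodesic boundary, so we may take $m\equiv1$ and any $\theta_0>5$.
Put $\mu_1(t)=[t,0]$ and $\mu_2(t)=[t,5]$ for $0\le t\le1$, and let
$p=\mu_1(1)$, $q=\mu_2(1)$. The lifts of $\mu_2(t)$ are $(t,5+16k)$ and
$(6-t,-3+16k)$ with $k\in\mathbb Z$. Hence
\[
d(\mu_1(t),\mu_2(t))=\min\Big\{5,\sqrt{(6-2t)^2+9}\Big\}=5
\qquad(0\le t\le1).
\]
A comparison triangle is therefore a $1\times5$ rectangle. It has
$\angle\,\tilde p=\pi/2$, and the feet are at distance $5$ in both spaces.
But the segment from $(1,0)$ to $(5,-3)$ projects to a minimal geodesic
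$\gamma$ from $p$ to $q$ with $\cos\angle\,p=-4/5$.
\end{example}

The proof in \cite{KT2}, the only earlier one that we know, begins with
thin triangles. These require an estimate of the Hausdorff dimension of the
focal cut locus, a family of perturbed models, uniform third order Taylor
estimates and three limit arguments. Thin triangles are then glued into
large ones, and a Lipschitz estimate leads to the comparison of the feet.
None of these steps occurs below, and no result of \cite{KT2} is used.
Besides calculus and the basic theory of ordinary differential equations,
we need only the Hopf--Rinow theorem, the variation formulas, and the
smoothness of distance functions off the cut locus.

Several ideas come from earlier work. Upper support functions for a
distance function are due to Calabi \cite{C}. For models of constant
curvature, a proof of Toponogov's theorem by a maximum principle is given
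by Karcher \cite{K}. For manifolds with a base point, Innami, Shiohama and
Uneme \cite{ISU} and Hebda and Ikeda \cite{HI1,HI2} have weakened the
hypotheses of the radial theorem. The proof in \cite{ISU} continues the
comparison across a growing family of ellipsoids. The proof in \cite{HI2},
which is the closest to ours in method, starts from a Hessian comparison
and measures the distance function along the opposite side against a slope
field built from model geodesics. It includes a strong maximum principle
akin to the barrier step of our Lemma~\ref{key}. That lemma is an instance
of the classical method of lower and upper solutions of Scorza Dragoni and
Nagumo (see \cite{J}). A model side that need not be minimal already
appears in \cite[Theorem 2.12]{KT3}, where it is built from thin triangles
and has length at most $d(p,q)$. Our simplification is that shooting gives
such a side directly, with length exactly $d(p,q)$, and that the hypothesis
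on the sector then forces it to be minimal.

\bigskip

Geodesics and shortest paths are parametrized by arc length.

\section{Outline of Sections 3 to 7}\label{sec:outline}

From now on $X$ and $\wt X$ are as in Theorem~\ref{main}. Define
\[
F(x,v):=
\begin{cases}
\dfrac{m'(x)}{m(x)}\,(1-v^2) & (x\ge0),\\[2mm]
0 & (x\le0).
\end{cases}
\]
Since $m'(0)=0$, the function $F$ is locally Lipschitz on $\R^2$. A
geodesic of \eqref{metric} satisfies $\tilde x''=mm'\,(\tilde y')^2$ and
$(\tilde x')^2+m^2(\tilde y')^2=1$, so its height solves
\begin{equation}\label{ode}
u''=F(u,u').
\end{equation}
Moreover $\nu:=m^2\tilde y'$ is constant along it (Clairaut's relation), so
$\tilde y$ is monotone along it.

In Section~\ref{sec:var} we show that the distance from $\partial X$ along
a geodesic of $X$ is a supersolution of \eqref{ode}. In
Section~\ref{sec:side} we deduce that shortest paths between interior
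points avoid $\partial X$. Section~\ref{sec:shoot} contains the main step:
below the supersolution lies a solution with the same end values, and this
gives the angle comparison for every triangle whose side lengths fit into
the sector. In Section~\ref{sec:AC} we slide the vertices up from the
boundary and show that the comparison triangle never gets wider. The
theorem follows in Section~\ref{sec:proof}.

\section{Variations of a $\partial X$-segment}\label{sec:var}

The next lemma is the usual Hessian comparison, in a form that also holds
at cut points and focal points of $\partial X$. The test field is the one
from Warner's comparison theorem \cite{W}, as in \cite[Lemma 4.3]{KT2}.

\begin{lemma}\label{support}
Let $\gamma$ be a geodesic in $X\setminus\partial X$, put
$f(s):=d(\partial X,\gamma(s))$, and let $\mu:[0,l]\to X$ be a
$\partial X$-segment to $\gamma(s_0)$. Then there is a smooth function
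$L\ge f$ near $s_0$ with
\[
L(s_0)=f(s_0),\qquad
L'(s_0)=\langle\gamma'(s_0),\mu'(l)\rangle,\qquad
L''(s_0)\le F(L(s_0),L'(s_0)).
\]
\end{lemma}

\begin{proof}
Write $\gamma'(s_0)=v\,\mu'(l)+E(l)$, where $E$ is parallel along $\mu$ and
orthogonal to it. Thus $\|E\|^2=1-v^2$. Put
\[
Y(t):=\frac{m(t)}{m(l)}E(t),\qquad V(t):=\frac{vt}{l}\,\mu'(t)+Y(t).
\]
Then $V(0)$ is tangent to $\partial X$ and $V(l)=\gamma'(s_0)$. Also $\mu$
meets $\partial X$ only at $t=0$, and does so orthogonally. So $V$ is the
variation field of a smooth family of curves in $X$ joining $\partial X$ to
$\gamma(s)$, for $s$ near $s_0$. Their lengths $L(s)$ satisfy $L\ge f$ and
$L(s_0)=l$. The variation formulas give $L'(s_0)=v$ and, as $\gamma$ is a
geodesic,
\begin{align*}
L''(s_0)
&=\int_0^l\big\{\|Y'\|^2-\langle R(Y,\mu')\mu',Y\rangle\big\}\,dt
 -\langle A(Y(0)),Y(0)\rangle\\
&\le\frac{1-v^2}{m(l)^2}\int_0^l\big\{(m')^2-Gm^2\big\}\,dt
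 =\frac{1-v^2}{m(l)^2}\int_0^l(mm')'\,dt=F(l,v).\qedhere
\end{align*}
\end{proof}

\section{The opposite side and the boundary}\label{sec:side}

We shall need minimal geodesics between arbitrary interior points. Their
existence is a known consequence of convexity (see \cite{BCGS} and
\cite[Lemma 6.1]{KT2}), and Lemma~\ref{support} gives it quickly.

\begin{lemma}\label{interior}
Any two points of $X\setminus\partial X$ are joined by a shortest path.
Every such path misses $\partial X$, and so is a geodesic.
\end{lemma}

\begin{proof}
Shortest paths exist by the Hopf--Rinow theorem for length spaces. Suppose
that one of them, $\gamma$, meets $\partial X$, and shift its parameter so
that this first happens at $s=0$. Take a half-space chart centered at
$\gamma(0)$ in which the metric is Euclidean at the origin. In this chart
$d(z,z')=(1+o(1))|z-z'|$ as $z,z'\to0$. Hence, as $s\downarrow0$,
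\[
|\gamma(\pm s)|=s+o(s),\qquad |\gamma(s)-\gamma(-s)|=2s+o(s),
\]
and the parallelogram law gives $\gamma(s)+\gamma(-s)=o(s)$. Both summands
lie in the half-space, so both are within $o(s)$ of its boundary. Thus
$f:=d(\partial X,\gamma(\cdot))$ satisfies $f(0)=f'(0)=0$.

For small $\delta>0$ the arc $\gamma|_{[-\delta,0]}$ is a geodesic, and it
lies in a neighborhood of $\gamma(0)$ where $d(\partial X,\cdot)$ is
smooth. By Lemma~\ref{support} and $m'(0)=0$, we have
$f''\le F(f,f')\le Cf$ on $[-\delta,0)$ for a constant $C>0$. Taylor's
formula at $0$ yields
\[
0<\max_{[-\delta,0]}f\le\frac{C\delta^2}{2}\max_{[-\delta,0]}f,
\]
which becomes false when $\delta$ is decreased.
\end{proof}

\section{Shooting geodesics in the model surface}\label{sec:shoot}

This section proves the angle comparison. Its first lemma makes no use of
the hypothesis on the sector.

\begin{lemma}[Key lemma]\label{key}
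Let $\gamma:[0,b]\to X\setminus\partial X$ be a geodesic, and put
$f(s):=d(\partial X,\gamma(s))$. Then there is a geodesic
$\tilde\gamma:[0,b]\to\wt X\setminus\partial\wt X$, not necessarily
minimal, whose height $u$ satisfies
\[
u\le f\ \text{ on }[0,b],\qquad u(0)=f(0),\qquad u(b)=f(b).
\]
\end{lemma}

\begin{proof}
For $\sigma\in[-1,1]$, let $u_\sigma$ solve \eqref{ode} with
$u_\sigma(0)=f(0)$ and $u_\sigma'(0)=\sigma$. All affine functions of slope
$\pm1$ are solutions. By uniqueness $|u_\sigma'|\le1$, so $u_\sigma$ exists
on $[0,b]$. As $f$ is $1$-Lipschitz, we have $u_{-1}\le f\le u_1$. By
continuous dependence, there is a largest $\sigma\in[-1,1]$ with
$u_\sigma\le f$ on $[0,b]$. Put $u:=u_\sigma$.

Suppose that $u(b)<f(b)$, so that $\sigma<1$. Let $C$ be a Lipschitz
constant for $F$ in each variable on $[f(0)-b,f(0)+b]\times[-1,1]$. We use
Hopf's barrier
\[
w(s):=\ve\big(e^{(C+1)s}-1\big),
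\]
with $\ve>0$ chosen so that $w(b)=f(b)-u(b)$. It satisfies $w''>C(w+w')$.
The function $f-u-w$ vanishes at $0$ and at $b$. If it had a negative
minimum at some $s_0\in(0,b)$, then $L-u-w$ would have a local minimum
there, where $L$ is given by Lemma~\ref{support}. At $s_0$ we would have
$0\le L-u<w$ and $L'-u'=w'>0$, and therefore
\[
w''\le L''-u''\le F(L,L')-F(u,u')\le C(w+w'),
\]
which is impossible. Hence $f(s)-u(s)\ge w(s)\ge\ve s$ on $[0,b]$.

By Gronwall's inequality, $|u_\tau'-u'|\le C_1|\tau-\sigma|$ on $[0,b]$ for
all $\tau\in[-1,1]$, with a constant $C_1$. So
$u_\tau(s)-u(s)\le C_1|\tau-\sigma|\,s$, and $u_\tau\le f$ for $\tau$
slightly larger than $\sigma$. This contradicts the choice of $\sigma$.
Thus $u(b)=f(b)$.

Finally, $u>0$. Otherwise $u$ would have a non-positive interior minimum.
Non-positive constants solve \eqref{ode}, so by uniqueness $u$ would be
such a constant, whereas $u(0)>0$. Consequently the model geodesic that
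starts at height $f(0)$ with $\tilde x'(0)=\sigma$ has height $u$ on all of
$[0,b]$.
\end{proof}

To locate this geodesic in $\wt X$, put
\[
\rho(a,\theta,c):=d\big((a,0),(c,\theta)\big)\qquad(a,\theta,c\ge0).
\]
A path of length at most $r$ from $(a,0)$ stays in $\{\tilde x\le a+r\}$,
where $m$ has a positive lower bound. Hence $\wt X$ is complete, and
$\rho\to\infty$ as $\theta\to\infty$. For $0\le\lambda<1$, the map
$(\tilde x,\tilde y)\mapsto(\tilde x,\lambda\tilde y)$ strictly shortens
every rectifiable path on which $\tilde y$ is not constant. Applying it to
shortest paths, we see that $\rho$ is strictly increasing in $\theta$,
starting from $\rho(a,0,c)=|a-c|$. So for $b\ge|a-c|$ there is a unique
\emph{width} $\Theta(a,b,c)\ge0$ with
\[
\rho(a,\Theta(a,b,c),c)=b .
\]
It increases with $b$. It is continuous, because the sets
$\{\Theta<\theta\}=\{b<\rho(a,\theta,c)\}$ and
$\{\Theta>\theta\}=\{b>\rho(a,\theta,c)\}$ are relatively open.

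The hypothesis on the sector enters through two standard facts.
\begin{enumerate}
\item[(S--1)] Every geodesic segment in $\wt X(\theta_0)$ is minimal.
\item[(S--2)] Two distinct points of $\wt X(\theta_0)\setminus\partial\wt X$
are joined by a unique minimal geodesic, and $d$ is smooth near this pair
of points.
\end{enumerate}
If (S--1) failed for a segment, the ends of its longest minimal initial arc
would be a pair of cut points. As for (S--2), Lemma~\ref{interior} applies
to $\wt X$ itself, so shortest paths between interior points are interior
geodesics. A minimal geodesic between the two given points remains minimal
when slightly prolonged. As usual, it is therefore unique and its ends are
not conjugate, which makes $d$ smooth nearby.

If $a,b,c>0$ and $\Theta:=\Theta(a,b,c)<\theta_0$, then by (S--2) the
points $\tilde p=(a,y_0)$ and $\tilde q=(c,y_0+\Theta)$, where
$0<y_0<\theta_0-\Theta$, determine an open triangle in $\wt X(\theta_0)$
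with side lengths $(a,b,c)$. We call it the \emph{model triangle}.
Translations in $\tilde y$ are isometries, so the choice of $y_0$ does not
matter.

\begin{proposition}\label{angles}
If an open triangle $(\partial X,p,q\,;\gamma,\mu_1,\mu_2)$ has side
lengths $(a,b,c)$ with $\Theta(a,b,c)<\theta_0$, then its model triangle
satisfies $\angle\,p\ge\angle\,\tilde p$ and
$\angle\,q\ge\angle\,\tilde q$.
\end{proposition}

\begin{proof}
By Lemma~\ref{interior}, we may apply Lemma~\ref{key} to $\gamma$. After an
isometry of $\wt X$, the resulting geodesic $\tilde\gamma$ runs from
$(a,0)$ to $(c,\theta)$ for some $\theta\ge0$. Its length is $b$, so
$\rho(a,\theta,c)\le b$, that is, $\theta\le\Theta(a,b,c)<\theta_0$. Since
$\tilde y$ is monotone along $\tilde\gamma$, a translate of $\tilde\gamma$
lies in $\wt X(\theta_0)$. It is minimal by (S--1). Hence
$\theta=\Theta(a,b,c)$, and this translate is the opposite side of the
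model triangle.

Take $L$ from Lemma~\ref{support} with $s_0=0$ and $\mu=\mu_1$. Then
$u\le f\le L$ for small $s\ge0$, with equality at $0$. Therefore
\[
-\cos\angle\,\tilde p=u'(0)\le L'(0)=-\cos\angle\,p .
\]
With $s_0=b$ and $\mu=\mu_2$ we obtain in the same way
$\cos\angle\,\tilde q=u'(b)\ge L'(b)=\cos\angle\,q$.
\end{proof}

\section{Alexandrov's convexity}\label{sec:AC}

Fix an open triangle $(\partial X,p,q\,;\gamma,\mu_1,\mu_2)$ with side
lengths $(a,b,c)$. As in \cite[Section 7]{KT2}, put $p_t:=\mu_1(at)$ and
$q_t:=\mu_2(ct)$, and consider the continuous function
\[
\cD(t):=\Theta\big(at,\,d(p_t,q_t),\,ct\big)\qquad(0\le t\le1).
\]
We study it through upper support functions, so no Lipschitz estimate is
needed.

\begin{lemma}[Alexandrov's convexity]\label{monotone}
Suppose that $\cD(0)<\theta_0$. Then $\cD$ is non-increasing on $[0,1]$.
If $\cD$ is a positive constant, then for $0<t<1$ every open triangle with
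sides $\mu_1|_{[0,at]}$ and $\mu_2|_{[0,ct]}$ has the same angles as its
model triangle.
\end{lemma}

\begin{proof}
Let $U:=\{t\in(0,1)\,;\,0<\cD(t)<\theta_0\}$ and take $t_0\in U$. Then
$p_{t_0}\ne q_{t_0}$. Join these points by any minimal geodesic
(Lemma~\ref{interior}). Let $\alpha,\beta$ be the angles of the resulting
open triangle, and $\tilde\alpha,\tilde\beta$ those of its model triangle.
Extend the geodesic to a smooth family of curves from $p_t$ to $q_t$, for
$t$ near $t_0$. Their lengths satisfy $\ell(t)\ge d(p_t,q_t)$, with
equality at $t_0$, and
\[
\ell'(t_0)=a\cos\alpha+c\cos\beta .
\]
By (S--2), $\rho$ is smooth near $(at_0,\cD(t_0),ct_0)$. By the first
variation formula, its partial derivatives there are $\cos\tilde\alpha$,
$\nu$ and $\cos\tilde\beta$. Here $\nu$ is the Clairaut constant of the
opposite side of the model triangle, and $\nu>0$ because $\cD(t_0)>0$. By
the implicit function theorem, $\ol\cD(t):=\Theta(at,\ell(t),ct)$ is smooth
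near $t_0$. It satisfies $\ol\cD\ge\cD$, with equality at $t_0$.
Differentiating $\rho(at,\ol\cD(t),ct)=\ell(t)$ and using
Proposition~\ref{angles}, we get
\begin{equation}\label{derivative}
\nu\,\ol\cD{}'(t_0)
=a(\cos\alpha-\cos\tilde\alpha)+c(\cos\beta-\cos\tilde\beta)\le0,
\end{equation}
where each of the two terms is non-positive.

Thus, for $\ve>0$, the function $\cD(t)-\ve t$ takes smaller values just to
the right of each point of $U$. On a compact interval in $U$ it therefore
attains its minimum at the right end. Letting $\ve\downarrow0$, we see that
$\cD$ is non-increasing on every interval in $U$.

Now suppose that $t_1<t_2$ and $\cD(t_1)<\theta:=\min\{\cD(t_2),\theta_0\}$.
Let $t_2'$ be the first time after $t_1$ at which $\cD=\theta$, and let
$t_1'$ be the last time before $t_2'$ at which $\cD=\cD(t_1)$. Then
$(t_1',t_2')\subset U$ and $\cD(t_1')<\cD(t_2')$, a contradiction. So
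$\cD(t_1)<\theta_0$ implies $\cD(t_2)\le\cD(t_1)$ for all $t_2>t_1$. Taking
$t_1=0$ shows that $\cD<\theta_0$ everywhere, and the first assertion
follows.

If $\cD$ is a positive constant, then $U=(0,1)$ and $\ol\cD$ has a local
minimum at $t_0$. Both terms in \eqref{derivative} then vanish, so
$\alpha=\tilde\alpha$ and $\beta=\tilde\beta$.
\end{proof}

\section{Proof of the comparison theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) The boundary of $\wt X$ is a geodesic, so (S--1) gives
$\rho(0,\theta,0)=\theta$ for $\theta<\theta_0$. Hence
$\cD(0)=d(\mu_1(0),\mu_2(0))<\theta_0$. By Lemma~\ref{monotone},
\[
\Theta(a,b,c)=\cD(1)\le\cD(0)<\theta_0 .
\]
So the model triangle exists in $\wt X(\theta_0)$, and
Proposition~\ref{angles} gives the two angle inequalities. Moreover,
\begin{equation}\label{feet}
d(\tilde\mu_1(0),\tilde\mu_2(0))=\rho(0,\cD(1),0)
\le\rho(0,\cD(0),0)=d(\mu_1(0),\mu_2(0)).
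\end{equation}

(2) If equality holds in \eqref{feet}, then $\cD$ is constant. If
$\cD\equiv0$, then $\mu_1(0)=\mu_2(0)$, so one of $\mu_1,\mu_2$ extends the
other. Let $\gamma^*$ be its subarc from $p$ to $q$. In both spaces the
angle is then $0$ at the higher vertex and $\pi$ at the lower one.

If $\cD>0$, choose $t_i\uparrow1$ with $0<t_i<1$, and minimal geodesics
$\gamma_i$ from $p_{t_i}$ to $q_{t_i}$. By Lemma~\ref{monotone}, the open
triangles so formed have the angles of their model triangles. These angles
tend to $\angle\,\tilde p$ and $\angle\,\tilde q$, since their cosines are
partial derivatives of $\rho$, which is smooth near $(a,\cD(1),c)$. A
subsequence of $\{\gamma_i\}$ converges to a shortest path $\gamma^*$ from
$p$ to $q$. By Lemma~\ref{interior} this is an interior geodesic, and so
the tangent vectors at the ends converge as well. Hence
$(\partial X,p,q\,;\gamma^*,\mu_1,\mu_2)$ has the angles $\angle\,\tilde p$
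and $\angle\,\tilde q$.
\end{proof}

\begin{remark}
The model triangle does not depend on $\gamma$. So in the equality case,
$\angle\,\tilde p$ and $\angle\,\tilde q$ are the least values of
$\angle\,p$ and $\angle\,q$ over all choices of the opposite side. The last
step of the proof in \cite{KT2} applies the equality of angles at $t=1$,
whereas the constancy of $\cD$ gives it only for $t<1$. In
Example~\ref{moebius}, $\gamma$ is not a limit of the sides $\gamma_i$.
\end{remark}

\begin{remark}
The hypothesis on cut points was applied to points of $\partial\wt X$ only
to obtain $\cD(0)<\theta_0$. If pairs of cut points are excluded only from
$\wt X(\theta_0)\setminus\partial\wt X$, the same proof gives (1) and (2)
whenever $d(\mu_1(0),\mu_2(0))<\rho(0,\theta_0,0)$. Triangles of width
$\theta_0$ in $X=\wt X$ show that this bound is sharp. This version suits
the model $m(\tilde x)=e^{-\tilde x^2}$ mentioned in \cite[Section 1]{KT2},
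whose boundary geodesic has conjugate points.
\end{remark}

\begin{thebibliography}{BCGS}

\bibitem[BCGS]{BCGS}
R.~Bartolo, E.~Caponio, A.\,V.~Germinario and M.~S\'anchez,
{\it Convex domains of Finsler and Riemannian manifolds},
Calc. Var. Partial Differential Equations \textbf{40} (2011), 335--356.

\bibitem[C]{C}
E.~Calabi,
{\it An extension of E.~Hopf's maximum principle with an application to
Riemannian geometry}, Duke Math. J. \textbf{25} (1958), 45--56.

\bibitem[HI1]{HI1}
J.\,J.~Hebda and Y.~Ikeda,
{\it Replacing the lower curvature bound in Toponogov's comparison theorem
by a weaker hypothesis}, Tohoku Math. J. \textbf{69} (2017), 305--325.

\bibitem[HI2]{HI2}
J.\,J.~Hebda and Y.~Ikeda,
{\it Necessary and sufficient conditions for a triangle comparison theorem},
{\tt arXiv:1806.04633}.

\bibitem[ISU]{ISU}
N.~Innami, K.~Shiohama and Y.~Uneme,
{\it The Alexandrov-Toponogov comparison theorem for radial curvature},
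Nihonkai Math. J. \textbf{24} (2013), 57--91.

\bibitem[IMS]{IMS}
Y.~Itokawa, Y.~Machigashira and K.~Shiohama,
{\it Generalized Toponogov's theorem for manifolds with radial curvature
bounded below}, Contemp. Math. \textbf{332} (2003), 121--130.

\bibitem[J]{J}
L.\,K.~Jackson,
{\it Subfunctions and second-order ordinary differential inequalities},
Advances in Math. \textbf{2} (1968), 307--363.

\bibitem[K]{K}
H.~Karcher, {\it Riemannian comparison constructions},
Global differential geometry, MAA Stud. Math. \textbf{27} (1989), 170--222.

\bibitem[KT1]{KT1}
K.~Kondo and M.~Tanaka,
{\it Total curvatures of model surfaces control topology of complete open
manifolds with radial curvature bounded below.\,II},
Trans. Amer. Math. Soc. \textbf{362} (2010), 6293--6324.

\bibitem[KT2]{KT2}
K.~Kondo and M.~Tanaka,
{\it Toponogov comparison theorem for open triangles},
Tohoku Math. J. \textbf{63} (2011), 363--396; {\tt arXiv:0905.3236}.

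\bibitem[KT3]{KT3}
K.~Kondo and M.~Tanaka,
{\it Applications of Toponogov's comparison theorems for open triangles},
Osaka J. Math. \textbf{50} (2013), 541--562; {\tt arXiv:1102.4156}.

\bibitem[T]{T}
V.\,A.~Toponogov, {\it Riemann spaces with curvature bounded below}
(in Russian), Uspehi Mat. Nauk \textbf{14} (1959), 87--130.

\bibitem[W]{W}
F.\,W.~Warner,
{\it Extension of the Rauch comparison theorem to submanifolds},
Trans. Amer. Math. Soc. \textbf{122} (1966), 341--356.

\end{thebibliography}
\end{document}
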